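\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Ex}{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\NC}{\mathit{NC}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\state}[1]{\varphi \left[ #1 \right]}
\renewcommand{\phi}{\varphi}
\newcommand{\br}{\medskip\noindent}

\title{Free Appell polynomials by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Anshelevich's main results on the multivariate free Appell polynomials: the resolvent form of their generating function, and the diagram formulas for their joint moments and free cumulants. Both come from a single inclusion-exclusion over the interval classes of a non-crossing partition. Nothing from free probability is used except the definition of the free cumulants. The product formula and the orthogonality condition for free Sheffer families are obtained as consequences.
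\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $X_1, \ldots, X_n$ be non-commuting random variables, with free cumulant generating function $\mb{R}(\mb{z})$. In \cite{Ans04}, Anshelevich attached to them the free Appell polynomials, which are specified by a rule for their derivatives and by the requirement that they be centered. He proved two central facts about this family. First, its generating function is
\[
\bigl(1 - \mb{x} \cdot \mb{z} + \mb{R}(\mb{z}) \bigr)^{-1}
\]
\cite[Theorem~10]{Ans04}. Second, the joint moments and free cumulants of these polynomials are sums over non-homogeneous, respectively connected non-homogeneous, non-crossing partitions \cite[Theorem~16]{Ans04}. These ``diagram formulas'' are free versions of a theorem of Giraitis and Surgailis \cite{GS}. No single result of \cite{Ans04} is labelled as the main one. We take the main theorem to be this pair of statements about the primary family of that paper, and we prove both in full. Its results on Kailath-Segall polynomials and $q$-deformations are not considered here.

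\br
The original proof has several stages. The resolvent is shown to be centered by means of the Nica-Speicher functional equation and the change of variables $z_i = w_i (1 + \mb{M}(\mb{w}))$, where $\mb{M}$ is the moment generating function. The same substitution expands monomials in the free Appell polynomials. That expansion then drives a nested induction, on the number of Appell entries and on their lengths, which starts from the theorem of Krawczyk and Speicher on free cumulants of products \cite{KS}. The two-state extension of the generating function in \cite{Ans09} again uses a change of variables. Ebrahimi-Fard, Patras, Tapia and Zambotti \cite{EPTZ} obtain the cumulant expansion of the polynomials, which is equivalent to the generating function, from the Hopf algebra and half-shuffle structures on the double tensor algebra; see also \cite{CV}. For the general free diagram formulas we know of no earlier proof other than the original one.

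\br
Our proof reverses the order of the argument. The coefficients of the resolvent are signed sums over collections of disjoint intervals. We compute the expectation of a \emph{product} of such sums directly, before knowing that they are the Appell polynomials. The signs remove exactly those non-crossing partitions which have an interval class inside one of the factors, and a non-crossing partition with any class inside a factor has an interval class there. This is Lemma~\ref{Lemma:Cancellation}. With several factors it is the moment formula. With one factor it is the centering, which is the only non-trivial point in the generating function theorem. The cumulant formulas follow by sorting the same sum according to connected components. So the functional equation, the change of variables, the expansion of monomials and the nested induction all disappear, and no Hopf algebra or M\"{o}bius function takes their place. The Krawczyk-Speicher formula is recovered as a special case.

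\br
The tools themselves are old. The signed sum is the explicit formula of \cite[Lemma~9 and Proposition~12(c)]{Ans04}, which we re-derive. Pavings and cancellation of signs belong to Viennot's theory of orthogonal polynomials \cite{Vie}. The linearization formula for the Chebyshev polynomials, which are the free Appell polynomials of one semicircular variable, is due to de Sainte-Catherine and Viennot \cite{SCV}, and Drake \cite{Dra} applies sign-reversing involutions to pavings with longer pieces. Anshelevich \cite{Ans17} proves product formulas for several Wick products of Kailath-Segall type by M\"{o}bius inversion. For commuting variables, Lukkarinen and Marcozzi \cite{LM} characterize the Appell polynomials by the removal of internal classes, and Bellingeri and Ferrucci \cite[Theorem~1.9]{BF} prove a product formula by expanding and cancelling. Sorting by connected components is the argument of \cite{LS,KS}. What we contribute is the observation that one cancellation, over intervals only, proves both theorems for an arbitrary functional.

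\br
Section~\ref{Section:Appell} contains the complete proof. Section~\ref{Section:Consequences}, which is not needed for it, recovers the product formula and the remaining theorem in the free part of \cite{Ans04}.

\section{Free Appell polynomials}
\label{Section:Appell}

\subsection{Notation}
Let $\mc{A}$ be a unital real algebra and $\phi$ a linear functional on it with $\state{1} = 1$. Neither positivity nor the trace property is assumed. Fix $X_1, \ldots, X_N \in \mc{A}$, with repetitions allowed, and non-commuting indeterminates $x_1, \ldots, x_N$. Write $[N] = \set{1, \ldots, N}$. For $K \subset [N]$, the products $X_K = \prod_{i \in K} X_i$ and $x_K = \prod_{i \in K} x_i$ are taken in increasing order, and empty products are $1$.

\subsubsection{Partitions}
An \emph{interval} is a non-empty set of consecutive integers. Two disjoint sets \emph{cross} if there are $a < b < c < d$ with $a, c$ in one of them and $b, d$ in the other. Thus $B$ does not cross $C$ exactly when, for all $c < c'$ in $C$, either all points of $B$ or none of them lie between $c$ and $c'$. An interval crosses no set disjoint from it. We write $\NC(K)$ for the partitions of $K$ in which no two classes cross, and $\NC(N) = \NC([N])$. The empty set has one partition, the empty one.

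\br
Let $\sigma$ be another partition of $K$. A partition $\pi$ is \emph{non-homogeneous} with respect to $\sigma$ if none of its classes is contained in a class of $\sigma$. It is \emph{connected} with respect to $\sigma$ if $\pi \vee \sigma$, the finest partition coarser than both, has a single class.

\subsubsection{Free cumulants}
For a collection $S$ of disjoint non-empty subsets of $[N]$, let $\cup S$ be their union, and put
\[
R_S = \prod_{B \in S} R[X_i : i \in B],
\]
the arguments again in increasing order. The free cumulants $R$ are defined by requiring, for all choices of the random variables, that
\begin{equation}
\label{Moment-cumulant}
\state{X_K} = \sum_{\pi \in \NC(K)} R_\pi.
\end{equation}
This determines them recursively, since $R[X_i : i \in K]$ occurs once on the right and all other cumulants there are shorter.

\subsection{Pavings}
A \emph{paving} of an interval $I$ is a collection of pairwise disjoint subintervals of $I$. It need not exhaust $I$, and it may be empty. Define $T_\emptyset = 1$ and
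\begin{equation}
\label{Paving}
T_I(\mb{x}) = \sum_{S \text{ a paving of } I} (-1)^{\abs{S}} R_S \, x_{I \setminus \cup S}.
\end{equation}

\begin{Ex}
The five pavings of $\set{1,2}$ give
\[
T_{\set{1,2}}(\mb{x}) = x_1 x_2 - R[X_1] x_2 - R[X_2] x_1 + R[X_1] R[X_2] - R[X_1, X_2].
\]
\end{Ex}

\noindent
Let $\sigma = \set{I_1, \ldots, I_k}$ be a partition of $[N]$ into intervals, listed from left to right. In order to treat these polynomials and ordinary monomials together, fix a subset $E \subset [k]$ and set
\begin{equation}
\label{Y}
Y_j =
\begin{cases}
T_{I_j}(\mb{X}), & j \in E, \\
X_{I_j}, & j \notin E.
\end{cases}
\end{equation}
Call a partition \emph{admissible} if none of its classes is contained in an $I_j$ with $j \in E$.

\begin{Lemma}
\label{Lemma:Cancellation}
$\state{Y_1 \cdots Y_k}$ is the sum of $R_\pi$ over all admissible $\pi \in \NC(N)$.
\end{Lemma}

\begin{proof}
Let $\mc{F}$ be the set of all subintervals of the $I_j$ with $j \in E$. Multiplying out,
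\begin{equation}
\label{Multiplied}
Y_1 \cdots Y_k = \sum_S (-1)^{\abs{S}} R_S \, X_{[N] \setminus \cup S},
\end{equation}
where $S$ runs over the collections of pairwise disjoint members of $\mc{F}$. Since intervals create no crossings, $\rho \mapsto \rho \cup S$ is a bijection from $\NC([N] \setminus \cup S)$ onto $\set{\pi \in \NC(N) : S \subset \pi}$. So by \eqref{Moment-cumulant},
\[
\state{Y_1 \cdots Y_k}
= \sum_{\pi \in \NC(N)} R_\pi \sum_{S \subset \pi \cap \mc{F}} (-1)^{\abs{S}}
= \sum_{\substack{\pi \in \NC(N) \\ \pi \cap \mc{F} = \emptyset}} R_\pi.
\]
An admissible $\pi$ has no class in $\mc{F}$. Suppose on the other hand that $\pi$ has classes contained in $I_j$, $j \in E$, and among them choose $B$ with $\max B - \min B$ least. If a point between $\min B$ and $\max B$ belonged to another class, that whole class would lie strictly between $\min B$ and $\max B$, contrary to the choice of $B$. Hence $B$ is an interval, and $B \in \pi \cap \mc{F}$.
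\end{proof}

\subsection{The generating function}
Let $\partial_i$ be the linear map which sends a monomial to the sum of the monomials obtained from it by deleting one occurrence of $x_i$.

\begin{Defn}[{\cite[Definition~5]{Ans04}}]
\label{Defn:Appell}
Set $A_\emptyset = 1$. For $N \geq 1$, the \emph{free Appell polynomial} $A = A_{X_1, \ldots, X_N}(x_1, \ldots, x_N)$ is specified by three conditions.
\begin{itemize}
\item[(i)]
Each monomial of $A$ has its variables in increasing order.
\item[(ii)]
For every $i \in [N]$,
\[
\partial_i A = A_{X_1, \ldots, X_{i-1}}(x_1, \ldots, x_{i-1}) \, A_{X_{i+1}, \ldots, X_N}(x_{i+1}, \ldots, x_N).
\]
\item[(iii)]
$\state{A(X_1, \ldots, X_N)} = 0$.
\end{itemize}
\end{Defn}

\noindent
Given $X_1, \ldots, X_n$ and a multi-index $\vec{u} = (u(1), \ldots, u(m)) \in [n]^m$, write
\[
A_{\vec{u}}(\mb{x}) = A_{X_{u(1)}, \ldots, X_{u(m)}}(x_{u(1)}, \ldots, x_{u(m)}),
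\qquad
R[X_{\vec{u}}] = R[X_{u(1)}, \ldots, X_{u(m)}].
\]
In the notation $A_V$, a set $V$ stands for the multi-index listing it in increasing order. Let $z_1, \ldots, z_n$ be non-commuting indeterminates which commute with the $x_i$. Put $z_{\vec{u}} = z_{u(1)} \cdots z_{u(m)}$, $\mb{x} \cdot \mb{z} = \sum_i x_i z_i$, and $\mb{R}(\mb{z}) = \sum_{\vec{u}} R[X_{\vec{u}}] z_{\vec{u}}$. Sums over $\vec{u}$ are over non-empty multi-indices.

\begin{Thm}
\label{Thm:Generating}
The conditions of Definition~\ref{Defn:Appell} have the unique solution $A_{X_1, \ldots, X_N} = T_{[N]}$. As formal power series,
\[
1 + \sum_{\vec{u}} A_{\vec{u}}(\mb{x}) z_{\vec{u}} = \bigl(1 - \mb{x} \cdot \mb{z} + \mb{R}(\mb{z}) \bigr)^{-1}.
\]
\end{Thm}

\begin{proof}
Assume the first statement for tuples shorter than $N$. Clearly $T_{[N]}$ satisfies (i). A paving which leaves $i$ unused is a paving to the left of $i$ together with a paving to the right of $i$. So $\partial_i T_{[N]} = T_{\set{1, \ldots, i-1}} T_{\set{i+1, \ldots, N}}$, which is (ii). Condition (iii) is Lemma~\ref{Lemma:Cancellation} for $k = 1$ and $E = \set{1}$, where no partition is admissible. For uniqueness, note that on ordered monomials the $\partial_i$ act as the usual partial derivatives. Hence (i) and (ii) determine $A$ up to a constant, and (iii) determines the constant.

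\br
Now expand the resolvent as $\sum_{l \geq 0} (\mb{x} \cdot \mb{z} - \mb{R}(\mb{z}))^l$. For $\vec{u} \in [n]^m$, a term in the coefficient of $z_{\vec{u}}$ is obtained by cutting $[m]$ into intervals, and assigning to each interval $B$ either the factor $-R[X_{u(i)} : i \in B]$ or, if $B = \set{i}$, the factor $x_{u(i)}$. The intervals of the first kind form an arbitrary paving of $[m]$, which determines the term. So the coefficient is the sum \eqref{Paving} for the tuple $(X_{u(1)}, \ldots, X_{u(m)})$, evaluated at $(x_{u(1)}, \ldots, x_{u(m)})$. This is $A_{\vec{u}}(\mb{x})$.
\end{proof}

\subsection{Diagram formulas}
Since the $X_i$ need not be distinct, the next statement includes the case of arbitrary multi-indices $\vec{u}_1, \ldots, \vec{u}_k$: apply it to the tuple indexed by their concatenation.

\begin{Thm}
\label{Thm:Diagram}
Let $\sigma = \set{I_1, \ldots, I_k}$ be a partition of $[N]$ into intervals, listed from left to right. Then, with $\pi$ ranging over $\NC(N)$ and all conditions taken with respect to $\sigma$,
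\begin{align}
\tag{a}
\state{X_{I_1} \cdots X_{I_k}} &= \sum_{\pi} R_\pi, \\
\tag{b}
\state{A_{I_1}(\mb{X}) \cdots A_{I_k}(\mb{X})} &= \sum_{\pi \text{ non-homogeneous}} R_\pi, \\
\tag{c}
R[X_{I_1}, \ldots, X_{I_k}] &= \sum_{\pi \text{ connected}} R_\pi, \\
\tag{d}
R[A_{I_1}(\mb{X}), \ldots, A_{I_k}(\mb{X})] &= \sum_{\substack{\pi \text{ connected,} \\ \text{non-homogeneous}}} R_\pi.
\end{align}
More generally, let $E \subset [k]$, and let $Y_j = A_{I_j}(\mb{X})$ for $j \in E$ and $Y_j = X_{I_j}$ otherwise. Then $\state{Y_1 \cdots Y_k}$ is the sum of $R_\pi$ over the admissible $\pi$, and $R[Y_1, \ldots, Y_k]$ is the sum over the connected admissible $\pi$.
\end{Thm}

\begin{proof}
Formulas (a)--(d) are the cases $E = \emptyset$ and $E = [k]$ of the general statement. By Theorem~\ref{Thm:Generating}, the $Y_j$ are those of \eqref{Y}. So the moment formula is Lemma~\ref{Lemma:Cancellation}.

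\br
For a non-empty $J \subset [k]$, let $I_J = \bigcup_{j \in J} I_j$. Let $\kappa(J)$ be the sum of $R_\pi$ over the admissible $\pi \in \NC(I_J)$ which are connected with respect to $\set{I_j : j \in J}$. We have to show that $\kappa([k]) = R[Y_1, \ldots, Y_k]$.

\br
To give a partition $\pi$ of $[N]$ is to give a partition $\tau$ of $[k]$ and a connected partition $\pi_J$ of $I_J$ for each $J \in \tau$. The correspondence is $\pi \vee \sigma = \set{I_J : J \in \tau}$ and $\pi = \bigcup_J \pi_J$. Clearly $\pi$ is admissible if and only if all the $\pi_J$ are. Moreover, $\pi$ is non-crossing if and only if $\tau$ and all the $\pi_J$ are. Indeed, a crossing in $\pi$ either lies within one $\pi_J$ or, the $I_j$ being intervals, gives a crossing in $\tau$. Conversely, let $\pi$ be non-crossing. Then so are the $\pi_J$. One passes from $\pi$ to $\pi \vee \sigma$ by repeatedly merging the classes of two neighbors $i, i+1$. Such a merger creates no crossing: if $c < c'$ belong to a third class, then both or neither of $i, i+1$ lie between $c$ and $c'$, and so all or none of the merged class does. Hence $\pi \vee \sigma$ is non-crossing, and so is $\tau$.

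\br
The moment formula therefore reads
\[
\state{Y_1 \cdots Y_k} = \sum_{\tau \in \NC(k)} \prod_{J \in \tau} \kappa(J).
\]
By induction on $k$, $\kappa(J) = R[Y_j : j \in J]$ for every $J \neq [k]$; for $k = 1$ there is no such $J$. Comparison with \eqref{Moment-cumulant} for $Y_1, \ldots, Y_k$ gives the same equality for $J = [k]$.
\end{proof}

\section{Consequences}
\label{Section:Consequences}

\subsection{The product formula}
Say that a set $B$ \emph{covers} a point $p \notin B$ if $\min B < p < \max B$. Of two crossing sets, each covers a point of the other. A class of a non-crossing partition is \emph{outer} if none of its points is covered by a class. For $V \subset K$, let $\NC(K; V)$ consist of those $\pi \in \NC(K \setminus V)$ whose classes cover no point of $V$. For $V \neq \emptyset$, this says that $\pi \cup \set{V}$ is non-crossing and has $V$ as an outer class. The following statement is \cite[Propositions~12(a) and~17]{Ans04}.

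\begin{Prop}
For $K \subset [N]$,
\begin{equation}
\label{Monomial}
x_K = \sum_{V \subset K} \; \sum_{\pi \in \NC(K; V)} R_\pi \, A_V(\mb{x}).
\end{equation}
For $\sigma$ as in Theorem~\ref{Thm:Diagram},
\[
A_{I_1}(\mb{X}) \cdots A_{I_k}(\mb{X})
= \sum_{V \subset [N]} \; \sum_{\substack{\pi \in \NC([N]; V) \\ \text{no class inside an } I_j}} R_\pi \, A_V(\mb{X}).
\]
\end{Prop}

\begin{proof}
On the right of \eqref{Monomial}, expand $A_V$ by Theorem~\ref{Thm:Generating}. This produces a sum over collections $S$ of disjoint non-empty subsets of $V$, none of which covers a point of $V$. With $W = V \setminus \cup S$ and $\rho = \pi \cup S$, the general term is $(-1)^{\abs{S}} R_\rho \, x_W$. The conditions on it are that $\rho \setminus S$ is non-crossing and that no class of $\rho$ covers a point of $W$ or of $\cup S$. Equivalently, $\rho \in \NC(K; W)$ and $S$ is a set of outer classes of $\rho$. A non-empty $\rho$ has an outer class, the one containing its least point, and so its terms cancel in the sum over $S$. What is left is $\rho = \emptyset$, $W = K$.

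\br
Now insert \eqref{Monomial} into \eqref{Multiplied}, with $E = [k]$. Intervals cover no points. So for $V$ disjoint from $\cup S$, adjoining $S$ maps $\NC([N] \setminus \cup S; V)$ bijectively onto $\set{\pi \in \NC([N]; V) : S \subset \pi}$. Summing over $S$ leaves the $\pi$ with $\pi \cap \mc{F} = \emptyset$. A point covered by a class of $\pi$ is not in $V$, and hence belongs to another class of $\pi$. So the last step in the proof of Lemma~\ref{Lemma:Cancellation} applies, and shows that these are exactly the $\pi$ with no class inside an $I_j$.
\end{proof}

\subsection{Free Sheffer families}
Let $\mb{U} = (U_1, \ldots, U_n)$ be non-commutative power series with $U_i(\mb{z}) - z_i$ of order at least two. The free Sheffer polynomials $P_{\vec{u}}$ are given by
\[
1 + \sum_{\vec{u}} P_{\vec{u}}(\mb{x}) z_{\vec{u}}
= \bigl(1 - \mb{x} \cdot \mb{U}(\mb{z}) + \mb{R}(\mb{U}(\mb{z})) \bigr)^{-1}.
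\]
Put $F_j(\mb{z}) = \sum_{\vec{u}} R[X_{(j, \vec{u})}] z_{\vec{u}}$. The linear part of $\mb{F} = (F_1, \ldots, F_n)$ is $C \mb{z}$, where $C_{ji} = R[X_j, X_i]$ is the covariance matrix. The following statement contains \cite[Theorem~19]{Ans04}.

\begin{Cor}
One has $\state{P_j(\mb{X}) P_{\vec{u}}(\mb{X})} = 0$ for all $j$ and all $\vec{u}$ of length at least two if and only if $\mb{F}(\mb{U}(\mb{z})) = C \mb{z}$. If $C$ is invertible, this means that $\mb{U}(\mb{z}) = \mb{F}^{\langle -1 \rangle}(C \mb{z})$, the inverse being taken under composition.
\end{Cor}

\begin{proof}
With respect to $\set{\set{1}, \set{2, \ldots, N}}$, every class of a non-homogeneous partition contains $1$, so there is only one class. By Theorem~\ref{Thm:Diagram}(b), $\state{A_j(\mb{X}) A_{\vec{u}}(\mb{X})} = R[X_{(j, \vec{u})}]$. Also $P_j = A_j$, and this polynomial is centered. Substitute $\mb{U}(\mb{z})$ for $\mb{z}$ and $\mb{X}$ for $\mb{x}$ in Theorem~\ref{Thm:Generating}, multiply on the left by $P_j(\mb{X})$, and apply $\phi$. The result is
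\[
\sum_{\vec{u}} \state{P_j(\mb{X}) P_{\vec{u}}(\mb{X})} z_{\vec{u}} = F_j(\mb{U}(\mb{z})).
\]
So the orthogonality holds exactly when $\mb{F}(\mb{U}(\mb{z}))$ equals its linear part $C \mb{z}$. Finally, a tuple of series with no constant term and an invertible linear part can be inverted under composition, degree by degree.
\end{proof}

\end{document}
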